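\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
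\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title[Sharp thresholds for the singular SQG equation]{The singular SQG equation: sharp thresholds for existence, non-uniqueness and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the surface quasi-geostrophic equation
$$
\partial_t\theta+u\cdot\nabla\theta=-\nu(-\Delta)^{\gamma/2}\theta+(-\Delta)^{\alpha/2}\xi,\qquad u=\nabla^\perp(-\Delta)^{-1/2}\theta,
$$
with a spatial white noise $\xi$ on $\T^2$ has infinitely many analytically weak solutions, and how regular they can be. For $\nu>0$ such solutions exist exactly when $\gamma<2$ and $\alpha<\max\{1,\gamma-1/2\}$, and their initial and terminal values are then arbitrary. For $\gamma<3/2$ and $0<\alpha<1$, where Hofmanov\'a, Zhu and Zhu constructed solutions of regularity $-1/2$, non-uniqueness in $L^\infty_tB^s_{\infty,\infty}$ with $s>-1/2$ holds exactly when $s<-\alpha/2$ and $s\le 1-\gamma$. These results rest on deterministic characterizations of the admissible forces. We also obtain steady states in $\dot H^{-1/2}$ for all $\gamma<2$ and sharp thresholds for space-time white noise.
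\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the forced surface quasi-geostrophic (SQG) equation on $\T^2=\R^2/(2\pi\mathbb Z)^2$,
\begin{equation}\label{sqg}
\partial_t\theta+u\cdot\nabla\theta=-\nu\Lambda^\gamma\theta+\zeta,\qquad u=\cR^\perp\theta=\nabla^\perp\Lambda^{-1}\theta,
\end{equation}
where $\Lambda=(-\Delta)^{1/2}$ and $\nu,\gamma\ge0$. \emph{If $\nu=0$ we always set $\gamma=0$.} Both $\theta$ and $\zeta$ have zero spatial mean. The principal example is $\zeta=\Lambda^\alpha\xi$ with $\xi$ a spatial white noise. In the terminology of \cite{Hai14}, this equation is subcritical for $\gamma>1+\alpha/2$, critical for $\gamma=1+\alpha/2$ and supercritical for $\gamma<1+\alpha/2$.

\subsection{The singular SQG equation}
Hofmanov\'a, Zhu and Zhu \cite{HZZ22} discovered that convex integration produces solutions in all three regimes. They assume $\gamma<3/2$ and $\zeta\in C^{-2+\kappa}$, $\kappa>0$, which for the noise means $\alpha<1$. For initial and terminal values in $C^\eta$, $\eta>1/2$, they construct infinitely many non-Gaussian solutions, of spatial regularity $-1/2$ or slightly more. Together with Luo they treated space-time white noise for $\alpha<1/4$, with the same restrictions on $\gamma$ and on the initial value \cite{HLZZ23}. Other additive noises, again for $\gamma<3/2$, are considered in \cite{BLW23}.

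These works leave open how far the ranges of $\gamma$, $\alpha$ and the data extend, and what the best regularity of the solutions is. We answer these questions by constructions together with matching non-existence and uniqueness statements.

\subsection{Convex integration}
For $\zeta=0$, Buckmaster, Shkoller and Vicol \cite{BSV19} proved non-uniqueness in $C_tC^s$ for $s<\min\{-1/5,1-\gamma\}$, $\gamma<3/2$. For $\zeta=0$ and $\nu=0$, the full Onsager range $s<0$ was reached by Dai, Giri and Radu \cite{DGR24} and by Isett and Looi \cite{IL24}, who also treat the initial value problem. Both papers use the Newton--Nash method of Giri and Radu \cite{GR23}.

Our first iteration is of Newton--Nash type as well, and it owes its architecture to these three papers. A linear corrector moves the different directions of the error to disjoint time intervals, and transported plane waves then cancel them. As in \cite{HZZ22}, the force and the data enter one scale at a time. The new point is that one step divides the error by the ratio of the new and the old frequency, up to a constant and with no further loss. This is possible because, at negative regularity, the velocity is dominated by its highest frequency. On short time intervals the whole linearized operator, transport included, is therefore a small perturbation, and the corrector is a finite Neumann series. No mollification and no material derivative estimates are needed. The frequencies can grow geometrically, so that no regularity is lost in the force or the data, and the scaling critical exponent $s=1-\gamma$ is reached.

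Our second iteration measures the error in $L^1$ and uses concentrated shear flows, following the idea of intermittency from \cite{BV19,MS18}. It covers all $\gamma<2$ and all admissible forces.

Both iterations, and the converse statements, use a representation of $u\cdot\nabla\theta$ as $\curl\Div$ of a quadratic tensor built from the harmonic extension of the stream function.

\subsection{Main results}
We write $C^s=B^s_{\infty,\infty}$ and $\cB^s=B^s_{\infty,1}$. The map $\theta\mapsto u\cdot\nabla\theta$ extends continuously from smooth functions to $\dot H^{-1/2}$, see Lemma~\ref{l:T}. We use the notion of solution of \cite[Definition 1.1]{HZZ22}.

\begin{definition}\label{d:sol}
A weak solution on $J=[0,T]$ or $J=[0,\infty)$ is a function $\theta\in L^2_{\rm loc}(J;\dot H^{-1/2})\cap C(J;\cB^{-1})$ which satisfies \eqref{sqg} in the sense of distributions.
\end{definition}

The first result identifies the parameters for which the main theorem of \cite{HZZ22} holds. It allows all data that are compatible with Definition~\ref{d:sol}.

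\begin{theorem}\label{t:range}
Let $\zeta=\Lambda^\alpha\xi$, $\alpha\in\R$, and put $\alpha_*=\max\{1,\gamma-1/2\}$.
\begin{enumerate}
\item Let $\gamma<2$ and $\alpha<\alpha_*$. For every $T>0$ and all random variables $\theta_0,\theta_T$ with values in $\cB^{-1}$, there is a continuum of measurable non-Gaussian weak solutions on $[0,\infty)$ with $\theta(0)=\theta_0$ and $\theta(T)=\theta_T$. They come down from infinity: given $\eps>0$ and $-1\le r<\min\{-1/2,1-\gamma\}$, they can be chosen so that for $t\ge T+\eps$ they do not depend on the data and satisfy $\|\theta(t)\|_{\cB^r}\le\eps$.
\item If $\alpha\ge\alpha_*$, then almost surely there is no weak solution on any time interval.
\item If $\gamma\ge2$, then almost surely every initial value has at most one weak solution.
\end{enumerate}
\end{theorem}

The second result gives the optimal regularity, endpoints included.

\begin{theorem}\label{t:reg}
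Let $\zeta=\Lambda^\alpha\xi$, $0<\alpha<1$, $\gamma<3/2$ and $s>-1/2$. If
\begin{equation}\label{cond}
s<-\alpha/2\qquad\text{and}\qquad s\le1-\gamma,
\end{equation}
and $\theta_0,\theta_T\in C^s$ almost surely, then the solutions in Theorem~\ref{t:range}(1) can be taken in $L^\infty(0,\infty;C^s)$. If \eqref{cond} fails, then almost surely every initial value has at most one weak solution in $L^\infty(0,T;C^s)$, and it has none in the critical and supercritical regimes.
\end{theorem}

In the supercritical regime, $-\alpha/2$ is strictly larger than the regularity $\gamma-1-\alpha$ of the solution of the linear equation. Behind both theorems is the following deterministic statement.

\begin{theorem}\label{t:det}
Let $\zeta$ be a time independent distribution.
\begin{enumerate}
\item Let $\gamma<2$. A weak solution exists on some time interval if and only if
\begin{equation}\label{adm}
\zeta=\curl\Div S+\nu\Lambda^\gamma Z
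\end{equation}
for a symmetric matrix field $S\in L^1$ and some $Z\in\dot H^{-1/2}\cap\cB^{-1}$. In this case any two elements of $\cB^{-1}$ are joined in any time $T>0$ by a continuum of weak solutions, and there are infinitely many steady states.
\item Let $-1/2<s<0$ and $s\le1-\gamma$. A weak solution in $L^2(0,T;C^s)$ exists for some $T>0$ if and only if $\zeta\in C^{2s-1}$. In this case any two elements of $C^s$ are joined in any time $T>0$ by a continuum of weak solutions in $L^\infty(0,T;C^s)$.
\end{enumerate}
\end{theorem}

For the forces $\zeta\in C^{-2+\kappa}$, $0<\kappa<1$, of \cite{HZZ22} and $\gamma<3/2$, part (2) gives the regularity $\min\{(\kappa-1)/2,1-\gamma\}$. For $\Lambda^\alpha\xi$ with $\alpha\le0$ it applies to every $s\in(-1/2,0)$ with $s\le1-\gamma$. Stationary solutions are obtained in Corollary~\ref{c:stat}, and space-time white noise is treated in Theorem~\ref{t:st}.

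The negative statements concern Definition~\ref{d:sol} and do not exclude renormalized solutions below $\dot H^{-1/2}$. We do not address global existence for $\gamma\ge2$, or the exponent $s=0$ for $\alpha\le0$. The solutions in Theorem~\ref{t:det}(2) satisfy $\partial_t\theta\in L^\infty_tC^{2s-1}$; for $s<-1/4$ this does not include the bound in $C^1_t\cB^{-3/2-}$ obtained in \cite{HZZ22} for smoother data.

\subsection{Further related literature}
Unforced steady states in $\dot H^{-1/2}$ were constructed for $\gamma<3/2$ in \cite{CKL21}. For $\gamma\le2$, steady states below $\dot H^{-1/2}$, in a weaker sense, were found in \cite{GiR25}. Flexibility of the unforced inviscid equation in $C_tL^{4/3+}$ is proved in \cite{BJN26}. In the non-uniqueness results \cite{BHP23,MS26} the force is produced by the construction, whereas here it is prescribed. Local well-posedness for space-time white noise in the subcritical regime is due to \cite{FS21}.

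Several of our tools have precedents. The relaxation by $\curl\Div$ is that of \cite{DGR24}. Sharp bounds for the nonlinearity in terms of second derivatives of the test function are due to Isett and Ma \cite{IM24}. The harmonic extension is the classical link with the three dimensional quasi-geostrophic system, for which convex integration was developed in \cite{Nov20}. Temporal correctors appear in \cite{CL22}, and correctors built from averages over a partition of the time axis appear in \cite{BCK24,BJN26}.

\section{Notations and preliminaries}

\subsection{Function spaces}
Let $P_{\le\lambda}$ have symbol $\psi(k/\lambda)$, where $\psi:\R^2\to[0,1]$ is smooth and radial, $\psi=1$ for $|k|\le1$ and $\psi=0$ for $|k|\ge2$. Put $\Delta_j=P_{\le2^j}-P_{\le2^{j-1}}$ for $j\ge0$. The space $B^s_{p,q}$ consists of all mean-free distributions for which the norm $\|(2^{js}\|\Delta_jf\|_{L^p})_{j}\|_{\ell^q}$ is finite, and $\|f\|_{\dot H^s}=\|\Lambda^sf\|_{L^2}$. Measurability of $C^s$-valued maps refers to their Fourier coefficients. Homogeneous multipliers are set to zero at $k=0$. If $m$ is homogeneous of degree $d$ and smooth away from the origin, $\beta>0$, $t\ge0$ and $1\le p\le\infty$, we have the standard bound
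\begin{equation}\label{mult}
\|m(-i\nabla)e^{-t\Lambda^\beta}\Delta_jf\|_{L^p}\lesssim2^{jd}e^{-ct2^{j\beta}}\|\Delta_jf\|_{L^p}.
\end{equation}

All matrices are symmetric and carry the Frobenius norm, and $S^\circ$ is the trace-free part of $S$. With $\curl=\nabla^\perp\cdot$ and $\nabla^\perp=(-\partial_2,\partial_1)$ we set
$$
\cL=\partial_t+\nu\Lambda^\gamma,\qquad\cD S=\curl\Div S,\qquad\cD^{-1}=(\nabla\otimes\nabla^\perp+\nabla^\perp\otimes\nabla)\Delta^{-2}.
$$
Then $\cD S=\cD S^\circ$, and $\cD\cD^{-1}f=f$ for mean-free $f$. The product rule gives
\begin{equation}\label{shear}
\cD(hG)=\curl\big(h(\Div G-\nabla\tr G)\big)\qquad\text{if }G\nabla h=(\tr G)\nabla h.
\end{equation}
Let $l_1=(1,0)$, $l_2=(0,1)$, $l_3=(1,1)$, $l_4=(1,-1)$, $e_j=l_j/|l_j|$ and $\pi_j(S)=e_j\cdot S^\circ e_j$. Then $|\pi_j(S)|\le|S|/\sqrt2$ and
\begin{equation}\label{geom}
\sum_je_j\otimes e_j=2\Id,\qquad S^\circ=\sum_j\pi_j(S)\,e_j\otimes e_j=\Big(\sum_j2\pi_j(S)_+\,e_j\otimes e_j\Big)^\circ.
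\end{equation}

\subsection{The nonlinearity}
For $y>0$ let $Ef(y)=e^{-y\Lambda}\nabla\Lambda^{-1}f$, and define
$$
\cT(f,g)=\frac12\int_0^\infty(Ef\otimes Eg+Eg\otimes Ef)\dif y,\qquad\cN(f)=\cD\cT(f,f).
$$

\begin{lemma}\label{l:T}
For smooth $f$ we have $\cN(f)=\cR^\perp f\cdot\nabla f$. For $r\in[-1,0]$, $p\in[1,\infty]$ and $s\in(-1/2,0)$,
\begin{gather}
\|\cT(f,g)\|_{L^1}\lesssim\|f\|_{\dot H^{-1/2}}\|g\|_{\dot H^{-1/2}},\qquad\|\cT(f,g)\|_{L^2}\lesssim\|f\|_{\cB^{-1/2}}\|g\|_{\dot H^{-1/2}},\label{T1}\\
\|\cT(f,g)\|_{L^p}\lesssim\|f\|_{\cB^r}\|g\|_{B^{-1-r}_{p,1}},\label{T2}\\
\|\cN(f)\|_{C^{2s-1}}\lesssim\|f\|_{C^s}^2.\label{T3}
\end{gather}
\end{lemma}

\begin{proof}
Let $F=e^{-y\Lambda}\Lambda^{-1}f$. Then $Ef=\nabla F$, $\Delta F=-\partial_y^2F$ and $\partial_yF|_{y=0}=-f$. Modulo gradients,
$$
\Div\cT(f,f)=\int_0^\infty\Delta F\,\nabla F\dif y=-\int_0^\infty\partial_y^2F\,\nabla F\dif y=-f\nabla\Lambda^{-1}f .
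$$
Taking the curl gives the identity. By Plancherel's theorem $\|Ef\|_{L^2_{y,x}}^2=\frac12\|f\|_{\dot H^{-1/2}}^2$, and by \eqref{mult} $\|Ef\|_{L^2_yL^\infty_x}\lesssim\|f\|_{\cB^{-1/2}}$. This proves \eqref{T1}. Also by \eqref{mult},
$$
\|\cT(\Delta_jf,\Delta_kg)\|_{L^p}\lesssim2^{-\max\{j,k\}}\|\Delta_jf\|_{L^\infty}\|\Delta_kg\|_{L^p},
$$
which gives \eqref{T2}. Only pairs with $\max\{j,k\}\ge i-3$ contribute to $\Delta_i\cT(f,f)$. Hence
$$
\|\Delta_i\cT(f,f)\|_{L^\infty}\lesssim\|f\|_{C^s}^2\sum_{k\ge i-3}\sum_{j\le k}2^{-k-sk-sj}\lesssim2^{-i(1+2s)}\|f\|_{C^s}^2,
$$
and \eqref{T3} follows.
\end{proof}

By \eqref{T1} and density, $\cN$ agrees on $\dot H^{-1/2}$ with the usual commutator formulation. We also need the simplest form of the microlocal lemma of \cite{IV15}.

\begin{lemma}\label{l:micro}
Let $h\in C^\infty(\R^2)$ be supported in $\{|p|\le4\}$. Let $\phi$ be real, let $b$ and $e^{i\lambda\phi}$ be periodic, and suppose $|\nabla^2\phi|\lesssim\mu$. Then
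$$
\big\|h(-i\nabla/\lambda)(be^{i\lambda\phi})-h(\nabla\phi)be^{i\lambda\phi}\big\|_{L^\infty}\lesssim\lambda^{-1}\|h\|_{C^5}\big(\mu\|b\|_{L^\infty}+\|\nabla b\|_{L^\infty}\big),
$$
where $\|h\|_{C^5}$ is the classical norm.
\end{lemma}

\begin{proof}
The operator is $f\mapsto\int_{\R^2}\check h(z)f(x-z/\lambda)\dif z$, and $|\check h(z)|\lesssim\|h\|_{C^5}(1+|z|)^{-5}$. Replace $b(x-z/\lambda)$ by $b(x)$ and $\lambda\phi(x-z/\lambda)$ by $\lambda\phi(x)-z\cdot\nabla\phi(x)$. The errors are at most $|z|\|\nabla b\|_{L^\infty}/\lambda$ and $C|z|^2\mu/\lambda$, respectively.
\end{proof}

\subsection{Probabilistic elements}
Let $\xi$ be a mean-free white noise on $\T^2$, defined on $(\Omega,\mathcal F,\mathbf P)$. It is classical that $\xi\in\cB^{-1-\kappa}$ almost surely for all $\kappa>0$. Lower bounds come from the next lemma.

\begin{lemma}\label{l:gauss}
Let $G_j$, $j\in2\N$, be independent centered Gaussian fields on a finite measure space, whose pointwise variances lie between two positive constants. Let $x_0$ be a point. Then almost surely $\limsup_j\|G_j\|_{L^1}>0$ and $\sup_j|G_j(x_0)|=\infty$.
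\end{lemma}

\begin{proof}
We have $\mathbf E\|G_j\|_{L^1}\gtrsim1$ and $\mathbf E\|G_j\|_{L^1}^2\lesssim1$. The Paley--Zygmund inequality gives $\mathbf P(\|G_j\|_{L^1}\ge c)\ge c$ for some $c>0$. Also $\inf_j\mathbf P(|G_j(x_0)|>n)>0$ for each $n$. Apply the second Borel--Cantelli lemma.
\end{proof}

The symbols of $\Delta_j$ for even $j$ live on disjoint sets. So the lemma applies to $G_j=2^{-j}\Delta_j\xi$, and almost surely
\begin{equation}\label{lower}
\limsup_{j\to\infty}2^{-j}\|\Delta_j\xi\|_{L^1}>0\qquad\text{and}\qquad\xi\notin C^{-1}.
\end{equation}

\section{Solutions of optimal regularity}\label{s:reg}

Fix $T>0$. In this section spatial norms of time dependent functions include the supremum over $[0,T]$. The following proposition is the iteration step. It does not require $\theta$ to solve any equation.

\begin{proposition}\label{p:step}
Let $\eta\in(0,1)$ and $\bar\gamma=\max\{\gamma,1\}$. There is $C_0=C_0(\eta,\gamma)$ with the following property. Let $\mu,\lambda\in\N$ and $H>0$ satisfy $\rho:=\lambda/\mu\ge C_0$ and $T\mu H\ge1$, and put $\delta=H^2/\lambda$. Let $\theta$ be a continuous mean-free function and $R$ a measurable matrix field on $[0,T]\times\T^2$, both with frequencies in $\{|k|\le16\mu\}$, such that
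$$
\|\theta\|_{\cB^0}\le\rho^{-\eta}H,\qquad\|R\|_{L^\infty}\le\delta .
$$
Then there are a Lipschitz function $f$ with frequencies in $\{0<|k|\le4\lambda\}$ and $f(0)=f(T)=0$, and a matrix field $R'$, such that
\begin{gather}
\cL f+\cN(\theta+f)-\cN(\theta)+\cD R=\cD R',\label{step}\\
\|f\|_{\cB^0}+\lambda\|f\|_{\cB^{-1}}\le C_0H,\qquad\|R'\|_{L^\infty}\le C_0\big(\delta/\rho+\nu H\lambda^{\bar\gamma-2}\big).\label{stepb}
\end{gather}
\end{proposition}

Iterating it, we find solutions near a given path $v$. Here the force may depend on time.

\begin{theorem}\label{t:h1}
Let $-1/2<s<0$, $s\le1-\gamma$, $-1\le r<-1/2$ and $\eps>0$. Let $\zeta$ be a distribution on $(0,T)\times\T^2$. Suppose that $v\in L^\infty(0,T;C^s)\cap C([0,T];\cB^{-1})$ satisfies $\cL v-\zeta\in L^\infty(0,T;C^{2s-1})$. Then there is a weak solution $\theta\in L^\infty(0,T;C^s)$ with
\begin{equation}\label{close}
\theta(0)=v(0),\qquad\theta(T)=v(T),\qquad\sup_{t\in[0,T]}\|\theta(t)-v(t)\|_{\cB^r}\le\eps .
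\end{equation}
\end{theorem}

\subsection{Proof of Proposition~\ref{p:step}}

\subsubsection{Choice of parameters}
Implicit constants depend only on $\eta$ and $\gamma$. We write $G=\cO(h)$ if $\|\nabla^nG\|_{L^\infty}\le C_n\mu^nh$ for all $n\ge0$, with $C_n=C_n(\eta,\gamma)$. Splitting the dyadic sum at $2^j\simeq\mu$, we see that this implies $\|G\|_{\cB^q}\lesssim\mu^qh$ for each fixed $q>0$. Put $\kappa=\rho^{-\eta}$ and $u=\cR^\perp\theta$. Bernstein's inequality gives $R=\cO(\delta)$, $u=\cO(\kappa H)$ and $\|\nabla^n\theta\|_{\cB^0}\le C_n\mu^n\kappa H$.

Divide $[0,T]$ into $\lceil T\mu H\rceil$ intervals of equal length $\tau$, so that
$$
\tfrac12\le\tau\mu H\le1 .
$$
Fix $\tilde g_1,\dots,\tilde g_4\in C_c^\infty(0,1)$ with disjoint supports and $\int\tilde g_j^2=1$. On each interval $[t_0,t_0+\tau)$ of the partition, let $g_j(t)=\tilde g_j((t-t_0)/\tau)$ and let $\phi_j$ solve
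$$
(\partial_t+u\cdot\nabla)\phi_j=0,\qquad\phi_j(t_0,x)=l_j\cdot x .
$$
In the variables $\mu x$ and $(t-t_0)/\tau$, the periodic function $\mu(\phi_j-l_j\cdot x)$ solves a transport equation on a unit time interval with zero initial value. Its velocity is $\mu\tau u$ and its source is $-\mu\tau u\cdot l_j$. Both have derivatives of order $n$ bounded by $C_n\kappa$ in these variables, for all $n\ge0$. Gronwall's lemma thus gives $\nabla\phi_j=l_j+\cO(\kappa)$. For large $\rho$ we get $|\nabla\phi_j-l_j|\le1/20$ and
\begin{equation}\label{Gamma}
\Gamma_j:=|l_j|\frac{\nabla\phi_j\otimes\nabla\phi_j}{|\nabla\phi_j|^3}=e_j\otimes e_j+\cO(\kappa).
\end{equation}

\subsubsection{Construction of the corrector}
For a matrix field $F$, let $\bar F(t)$ be its time average over the interval of the partition containing $t$. Define the linear operators
\begin{align*}
M[F](t)&=-\int_0^t\Big(F^\circ-\sum_jg_j^2\pi_j(\bar F)\,e_j\otimes e_j\Big)\dif t',\\
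\cA F&=2\cT(\theta,\cD M[F])-\sum_jg_j^2\pi_j(\bar F)(\Gamma_j-e_j\otimes e_j).
\end{align*}
Writing $\equiv$ for equality of trace-free parts, we have
\begin{equation}\label{lin}
F+\partial_tM[F]+2\cT(\theta,\cD M[F])-\sum_jg_j^2\pi_j(\bar F)\Gamma_j\equiv\cA F .
\end{equation}
By \eqref{geom}, $M[F]$ vanishes at all points of the partition. Therefore $F=\cO(h)$ implies $\partial_tM[F]=\cO(h)$ and $M[F]=\cO(\tau h)$. The Leibniz rule and \eqref{T2} with $r=0$ then give $\cT(\theta,\cD M[F])=\cO(\kappa H\mu\tau h)$. Together with \eqref{Gamma}, this shows that
\begin{equation}\label{gain}
F=\cO(h)\quad\Longrightarrow\quad\cA F=\cO(\kappa h).
\end{equation}

Let $n_0=\lceil1/\eta\rceil$, so that $\kappa^{n_0}\le1/\rho$, and set
$$
F_0=R+2\delta\sum_jg_j^2\Gamma_j,\qquad F=\sum_{n=0}^{n_0-1}\cA^nF_0,\qquad M=M[F],\qquad m_j=2\delta-\pi_j(\bar F).
$$
Then $F$, $\partial_tM$ and $m_j$ are $\cO(\delta)$, and $M=\cO(\tau\delta)$. By \eqref{geom}, \eqref{Gamma} and \eqref{gain}, $\bar F=\bar R+4\delta\Id+\cO(\kappa\delta)$. Since $\pi_j(\Id)=0$ and $|\pi_j(\bar R)|\le\delta/\sqrt2$, we have $\delta\le m_j\le3\delta$ for large $\rho$. Put $G_j=g_j^2m_j\Gamma_j$. As $F-\cA F=F_0-\cA^{n_0}F_0$, identity \eqref{lin} becomes
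\begin{equation}\label{newton}
R+\partial_tM+2\cT(\theta,\cD M)+\sum_jG_j\equiv\cA^{n_0}F_0=\cO(\delta/\rho).
\end{equation}
The corrector is $z=P\cD M$, where $P=P_{\le\lambda}$.

\subsubsection{Construction of $f$}
Let $\chi$ be smooth and radial, equal to $1$ on $\{1/2\le|p|\le3\}$ and supported in $\{1/4\le|p|\le4\}$. Thus $\chi(\nabla\phi_j)=\chi(2\nabla\phi_j)=1$. With $Q=\chi(-i\nabla/\lambda)$, define
$$
a_j=2(\lambda|l_j|m_j)^{1/2},\qquad\tilde w=\sum_jg_ja_j\cos(\lambda\phi_j),\qquad w=Q\tilde w,\qquad f=z+w .
$$
The amplitudes $a_j=\cO(H)$ are constant in time on each interval of the partition, and $g_j$ vanishes near the endpoints of these intervals. So $f$ is Lipschitz, vanishes at $t=0$ and $t=T$, and has the required frequency support. Since $\tau\delta\le H/(\lambda\mu)$,
\begin{equation}\label{zw}
\|z\|_{\cB^0}\lesssim H/\rho,\qquad\|w\|_{\cB^0}\lesssim H,\qquad\|z\|_{\cB^{-1}}+\|w\|_{\cB^{-1}}\lesssim H/\lambda .
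\end{equation}
This proves the first bound in \eqref{stepb}.

\subsubsection{Estimate of the new error}
Let $V_j=\Div G_j-\nabla\tr G_j=\cO(\mu\delta)$. By \eqref{shear}, $\cD(G_j\cos2\lambda\phi_j)=\curl(V_j\cos2\lambda\phi_j)$. In view of \eqref{newton} and Lemma~\ref{l:T}, equation \eqref{step} therefore holds with
$$
R'=\cA^{n_0}F_0+R_{\rm cor}+R_{\rm tra}+R_{\rm dis}+R_{\rm osc,1}+R_{\rm osc,2},
$$
where
\begin{align*}
R_{\rm cor}&=-(1-P)\partial_tM-2\cT(\theta,(1-P)\cD M)+\cT(z,z+2w),\\
R_{\rm tra}&=\cD^{-1}\big(\partial_tw+u\cdot\nabla w+\cR^\perp w\cdot\nabla\theta\big),\\
R_{\rm dis}&=\nu\Lambda^\gamma PM+\nu\cD^{-1}\Lambda^\gamma w,\\
R_{\rm osc,1}&=\cT(w,w)-\sum_jG_j(1-\cos2\lambda\phi_j),\\
R_{\rm osc,2}&=-\sum_j\Big((1-Q)(G_j\cos2\lambda\phi_j)+\cD^{-1}Q\curl(V_j\cos2\lambda\phi_j)\Big).
\end{align*}

By \eqref{T2} with $r=0$ and \eqref{zw},
$$
\|R_{\rm cor}\|_{L^\infty}\lesssim\lambda^{-1}\|\nabla\partial_tM\|_{L^\infty}+H\lambda^{-1}\|M\|_{\cB^2}+\frac H\rho\cdot\frac H\lambda\lesssim\frac\delta\rho .
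$$
Next,
$$
\|R_{\rm dis}\|_{L^\infty}\lesssim\nu\|M\|_{\cB^{\bar\gamma}}+\nu H\lambda^{\gamma-2}\lesssim\nu H\lambda^{\bar\gamma-2}.
$$

For the transport error we write
$$
\partial_tw+u\cdot\nabla w=Q\sum_j(g_j'a_j+g_ju\cdot\nabla a_j)\cos(\lambda\phi_j)+[u\cdot\nabla,Q]\tilde w .
$$
The first term is bounded by $C\mu H^2$, because $|g_j'|\lesssim\mu H$. The commutator is bounded by $C\lambda^{-1}\|\nabla u\|_{L^\infty}\|\nabla\tilde w\|_{L^\infty}\lesssim\mu H^2$, and also $|\cR^\perp w\cdot\nabla\theta|\lesssim\mu H^2$. For $\rho\ge128$, the argument of $\cD^{-1}$ in $R_{\rm tra}$ has frequencies in $\{\lambda/8\le|k|\le5\lambda\}$. Hence $\|R_{\rm tra}\|_{L^\infty}\lesssim\mu H^2/\lambda^2=\delta/\rho$.

For $R_{\rm osc,1}$ we apply Lemma~\ref{l:micro} with the phases $\pm\phi_j$ and $h(p)=\chi(p)\,ip|p|^{-1}e^{-\lambda y|p|}$. Since $\|h\|_{C^5}\lesssim e^{-\lambda y/8}$,
$$
\Big|Ew(y)+\sum_jg_ja_j\frac{\nabla\phi_j}{|\nabla\phi_j|}e^{-\lambda y|\nabla\phi_j|}\sin(\lambda\phi_j)\Big|\lesssim\frac H\rho e^{-\lambda y/8}.
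$$
The $g_j$ have disjoint supports. Squaring and integrating in $y$, we find that, up to an error of size $H^2/(\rho\lambda)=\delta/\rho$, the tensor $\cT(w,w)$ equals
$$
\sum_jg_j^2a_j^2\sin^2(\lambda\phi_j)\frac{\nabla\phi_j\otimes\nabla\phi_j}{2\lambda|\nabla\phi_j|^3}=\sum_jG_j(1-\cos2\lambda\phi_j).
$$
Thus $\|R_{\rm osc,1}\|_{L^\infty}\lesssim\delta/\rho$.

Finally, the first term of $R_{\rm osc,2}$ is bounded by $C\delta/\rho$, by Lemma~\ref{l:micro} with $h=\chi$ and the phases $\pm2\phi_j$. The second is bounded by $C\lambda^{-1}\|V_j\|_{L^\infty}\lesssim\delta/\rho$. This proves \eqref{stepb}.\qed

\subsection{Proof of Theorem~\ref{t:h1}}
Put $\sigma=-s\in(0,1/2)$, so that $\bar\gamma\le1+\sigma$, and let $Y=\cL v-\zeta$. Let $K\ge1$ be an upper bound for $\|v\|_{C^s}+\|Y\|_{C^{2s-1}}$. For integers $\rho$ and $\lambda_0\ge1/T$, to be chosen in this order, set
$$
\lambda_n=\lambda_0\rho^n,\qquad A=\rho^2(K+\nu)\lambda_0^{1/2-\sigma},\qquad H_n=A\lambda_n^\sigma,\qquad\delta_n=H_n^2/\lambda_n,\qquad P_n=P_{\le\lambda_n}.
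$$
Implicit constants below do not depend on $\rho$, $\lambda_0$, $K$ or $n$. We construct pairs $(\theta_{\le n},R_n)$, with frequencies at most $4\lambda_n$ and $16\lambda_n$ respectively, such that
\begin{gather}
\cL\theta_{\le n}+\cN(\theta_{\le n})=P_n\zeta+\cD R_n,\label{it}\\
\|\theta_{\le n}\|_{\cB^0}\le\rho^{\sigma/2}H_n=\rho^{-\sigma/2}H_{n+1},\qquad\|R_n\|_{L^\infty}\le\delta_{n+1}.\label{itb}
\end{gather}

Start with $\theta_{\le0}=P_0v$ and $R_0=\cT(P_0v,P_0v)+\cD^{-1}P_0Y$. Then $\|\theta_{\le0}\|_{\cB^0}\lesssim K\lambda_0^\sigma\le H_0$. By \eqref{T2} with $r=-1/2$ we have $\|R_0\|_{L^\infty}\lesssim K^2$, while $\delta_1\ge\rho^3K^2$. So \eqref{itb} holds for $n=0$ if $\rho$ is large.

Given $(\theta_{\le n},R_n)$, Proposition~\ref{p:step} with $\eta=\sigma/2$, $\mu=\lambda_n$, $\lambda=\lambda_{n+1}$ and $H=H_{n+1}$ provides $f_{n+1}$ and $R'$. Put $d=(P_{n+1}-P_n)v$ and
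$$
\theta_{\le n+1}=\theta_{\le n}+f_{n+1}+d,\qquad\tilde R=R'+\cT(2\theta_{\le n}+2f_{n+1}+d,d)+\cD^{-1}(P_{n+1}-P_n)Y .
$$
The pair $(\theta_{\le n+1},\tilde R)$ solves \eqref{it} at level $n+1$. In particular $\cD\tilde R$ has frequencies at most $8\lambda_{n+1}$, and we may take $R_{n+1}=P_{\le8\lambda_{n+1}}\tilde R$. Summing dyadic blocks, we get
$$
\|d\|_{\cB^0}\lesssim K\lambda_{n+1}^\sigma,\qquad\|d\|_{\cB^{-1}}\lesssim K\lambda_n^{\sigma-1},\qquad\|\cD^{-1}(P_{n+1}-P_n)Y\|_{L^\infty}\lesssim K\lambda_n^{2\sigma-1}.
$$
Hence $\|\theta_{\le n+1}\|_{\cB^0}\lesssim H_{n+1}$. Since $H_{n+1}\lambda_{n+1}^{\sigma-1}=\delta_{n+1}/A$, the bounds \eqref{stepb} and \eqref{T2} give
$$
\|R_{n+1}\|_{L^\infty}\lesssim\delta_{n+1}\Big(\frac1\rho+\frac\nu A+\frac{\rho K}A+\frac{\rho K}{A^2}\Big)\lesssim\frac{\delta_{n+1}}\rho=\rho^{-2\sigma}\delta_{n+2}.
$$
We fix $\rho=\rho(\sigma,\gamma)\ge C_0$ so large that these two estimates imply \eqref{itb} at level $n+1$.

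By interpolation, $\|f_n\|_{\cB^q}\lesssim A\lambda_n^{\sigma+q}$ for $-1\le q\le0$. Therefore $\theta_{\le n}=P_nv+\sum_{k\le n}f_k$ converges in $C([0,T];\cB^{-1/2})$ to $\theta=v+\sum_{n\ge1}f_n$. Since $\delta_n\to0$, \eqref{T1} shows that $\theta$ is a weak solution. It agrees with $v$ at $t=0$ and $t=T$. The frequency supports and the case $q=-1$ give
$$
\|\Delta_j(\theta-v)\|_{L^\infty}\lesssim\sum_{n:\,8\lambda_n\ge2^j}2^jA\lambda_n^{\sigma-1}\lesssim A2^{j\sigma},
$$
so $\theta$ is bounded in $C^s$. Finally,
$$
\|\theta-v\|_{\cB^r}\lesssim A\lambda_0^{\sigma+r}=\rho^2(K+\nu)\lambda_0^{r+1/2},
$$
and \eqref{close} follows by taking $\lambda_0$ large.\qed

\begin{remark}\label{r:meas1}
(a) The parameters depend on $(v,Y)$ only through $K$, and for fixed parameters every operation above is measurable. For random $(v,Y)$ we choose $K$ measurable and integer valued, and obtain a measurable solution.

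(b) There is also a causal version. Let $\bar F(t)$ be the average over the \emph{preceding} interval of the partition, and $\bar F=0$ on the first one. At a partition point $t_0>0$ the sum telescopes to $M[F](t_0)=-\int_{t_0-\tau}^{t_0}F^\circ$. So $F=\cO(h)$ still implies $M[F]=\cO(\tau h)$. On the first interval $m_j=2\delta$, and the rest of the proof is unchanged. We lose the condition $\theta(T)=v(T)$, but $\theta(t)$ now depends only on $K$ and on the restriction of $(v,Y)$ to $[0,t]$.
\end{remark}

\section{Solutions for the full range of the dissipation}\label{s:full}

Throughout this section $\gamma<2$ and $-1\le r<\min\{-1/2,1-\gamma\}$. Space-time norms refer to $(0,T)\times\T^2$.

\begin{proposition}\label{p:step2}
Let $\theta\in L^2_t\dot H^{-1/2}$, $R\in L^1_{t,x}$ and $\eps>0$. There are $f\in C_c^\infty((0,T)\times\T^2)$ with zero spatial mean and $R'\in L^1_{t,x}$ which satisfy \eqref{step} and
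$$
\|f\|_{L^2_t\dot H^{-1/2}}^2\le C\|R\|_{L^1_{t,x}}+\eps,\qquad\sup_t\|f(t)\|_{\cB^r}\le\eps,\qquad\|R'\|_{L^1_{t,x}}\le\eps,
$$
with a universal constant $C$. If $\theta$ and $R$ are time independent, one may instead take $f$ and $R'$ time independent.
\end{proposition}

\begin{theorem}\label{t:h2}
Let $\eps>0$ and let $\zeta$ be a distribution on $(0,T)\times\T^2$. Suppose that $v\in L^2_t\dot H^{-1/2}\cap C([0,T];\cB^{-1})$ satisfies $\cL v-\zeta=\cD S$ with $S\in L^1_{t,x}$. Then there is a weak solution satisfying \eqref{close}. If $v$ and $S$ are time independent, there is also a steady state $\theta$ with $\|\theta-v\|_{\cB^r}\le\eps$.
\end{theorem}

\subsection{Proof of Proposition~\ref{p:step2}}
Call a real function $a\in C_c^\infty((0,T)\times\T^2)$ an amplitude if it has finitely many spatial Fourier modes. In the time independent case, amplitudes are real trigonometric polynomials.

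\subsubsection{One direction}
Fix an amplitude $a$, and $l=l_j$, $e=e_j$. We construct sequences of mean-free functions $w$ and matrix fields $S_w$, indexed by integers $\mu\to\infty$, such that
\begin{equation}\label{one}
\begin{gathered}
\cL w+\cN(\theta+w)-\cN(\theta)=\cD(a^2e\otimes e+S_w),\\
\|S_w\|_{L^1_{t,x}}\to0,\qquad\sup_t\|w\|_{\cB^r}\to0,\qquad\|w\|_{L^2_t\dot H^{-1/2}}^2\to2\|a\|_{L^2_{t,x}}^2 .
\end{gathered}
\end{equation}
Implicit constants may depend on $a$, $\nu$ and $T$. The assumptions on $r$ allow us to choose
$$
\max\{0,2\gamma-3\}<\beta<-2r-1\le1 .
$$
Let $\rho=\lceil\mu^{\beta/(1-\beta)}\rceil$ and $\lambda=\rho\mu$, so that $\rho\simeq\lambda^\beta$. Define
$$
\Psi(x)=c\sum_{n=\rho}^{2\rho-1}\cos(n\mu\,l\cdot x),\qquad w=a\Psi .
$$
Since $E\Psi$ is parallel to $e$, we have $\cT(\Psi,\Psi)=h\,e\otimes e$, where $h\ge0$ is a $2\pi/\mu$-periodic function of $l\cdot x$. Its mean is $c^2\sum_n(4n\mu|l|)^{-1}$. We choose $c\simeq\mu^{1/2}$ to make this mean equal to $1$. Then $h-1=e\cdot\nabla\tilde h$ for a periodic function $\tilde h$ with $\|\tilde h\|_{L^\infty}\lesssim1/\mu$. The bounds for the Dirichlet kernel give
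$$
\|\Psi\|_{L^1}\lesssim\lambda^{(1-\beta)/2}\log\lambda,\qquad\|\Psi\|_{L^2}\lesssim\lambda^{1/2},\qquad\|\Psi\|_{L^\infty}\lesssim\lambda^{(1+\beta)/2}.
$$
For large $\mu$ the frequencies of $w$ lie in $\{\lambda/2\le|k|\le4\lambda\}$. Hence $\sup_t\|w\|_{\cB^r}\lesssim\lambda^{r+(1+\beta)/2}\to0$.

Put $V=(e\cdot\nabla a^2)e-\nabla a^2$. By \eqref{shear}, the equation in \eqref{one} holds with
$$
S_w=\cD^{-1}\cL w+2\cT(\theta,w)+\big(\cT(w,w)-a^2h\,e\otimes e\big)+\cD^{-1}\curl\big((h-1)V\big).
$$
We show that the four terms tend to zero in $L^1_{t,x}$.

The first has norm at most $C\lambda^{\gamma-2+(1-\beta)/2}\log\lambda$, and the exponent is negative.

For the second, $\|Ew(y)\|_{L^2}\lesssim\lambda^{1/2}e^{-\lambda y/2}$ gives
$$
\|\cT(\theta,w)(t)\|_{L^1}\lesssim\int_0^\infty\|E\theta(t,y)\|_{L^2}\,\lambda^{1/2}e^{-\lambda y/2}\dif y .
$$
The functions $\lambda^{1/2}e^{-\lambda y/2}$ have norm one and tend weakly to zero in $L^2(0,\infty)$. So the integral tends to zero for almost every $t$ and is bounded by $\|\theta(t)\|_{\dot H^{-1/2}}$. Dominated convergence applies.

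For the third, the gradient of the symbol $ik|k|^{-1}e^{-y|k|}$ is bounded by $C\lambda^{-1}e^{-\lambda y/4}$ on $\{|k|\ge\lambda/2\}$. Expanding $a$ in its finitely many modes and using Plancherel's theorem, we get $\|E(a\Psi)(y)-aE\Psi(y)\|_{L^2}\lesssim\lambda^{-1/2}e^{-\lambda y/4}$. As $\|Ew(y)\|_{L^2}+\|aE\Psi(y)\|_{L^2}\lesssim\lambda^{1/2}$, the third term has $L^1$ norm at most $C/\lambda$.

For the fourth, write $(h-1)V=e\cdot\nabla(\tilde hV)-\tilde h\,e\cdot\nabla V$. Since $\cD^{-1}\curl$ has order $-1$, this term has $L^2$ norm at most $C/\mu$.

Finally, $\|w\|_{\dot H^{-1/2}}^2=2\int\tr\cT(w,w)\dif x=2\int a^2h\dif x+o(1)=2\int a^2\dif x+o(1)$, uniformly in $t$. This proves \eqref{one}.

\subsubsection{Conclusion}
Let $m_j=2\pi_j(-R)_+$. By \eqref{geom}, $(R+\sum_jm_je_j\otimes e_j)^\circ=0$. Choose amplitudes $a_j$ close to $\sqrt{m_j}$ in $L^2_{t,x}$, so that $a_j^2$ is close to $m_j$ in $L^1_{t,x}$. Apply \eqref{one} for $j=1,\dots,4$ in turn, with $\theta$ replaced by $\theta+w_1+\dots+w_{j-1}$ and with $\mu$ large each time. Then $f=\sum_jw_j$ and $R'=\sum_j\big((a_j^2-m_j)e_j\otimes e_j+S_{w_j}\big)$ have the required properties.\qed

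\subsection{Proof of Theorem~\ref{t:h2}}
The pair $\theta_{\le0}=v$, $R_0=S+\cT(v,v)$ solves $\cL\theta_{\le n}+\cN(\theta_{\le n})=\zeta+\cD R_n$ for $n=0$. Apply Proposition~\ref{p:step2} repeatedly, with tolerance $2^{-n}\eps$ at step $n\ge1$, and set $\theta_{\le n}=\theta_{\le n-1}+f_n$ and $R_n=R'$. The series $\sum_nf_n$ converges absolutely in $L^2_t\dot H^{-1/2}\cap C([0,T];\cB^r)$, and $R_n\to0$ in $L^1_{t,x}$. By \eqref{T1}, $\theta=v+\sum_nf_n$ is the required solution. The time independent case is identical.\qed

\begin{remark}\label{r:meas2}
Suppose that $(v,S)$ is progressively measurable for a filtration $(\mathcal F_t)$, and that $\|v\|_{L^2_t\dot H^{-1/2}}^2+\|S\|_{L^1_{t,x}}$ has finite expectation. Then $\theta$ can be taken adapted. Indeed, use as amplitudes the finite sums of terms $Xg(t)p(x)$, where $p$ is a trigonometric polynomial, $g\in C_c^\infty(t_0,T)$ for some $t_0$, and $X$ is bounded and $\mathcal F_{t_0}$-measurable. They are dense among the progressive elements of $L^2(\Omega\times(0,T)\times\T^2)$, and their derivatives are bounded uniformly on $\Omega$. The proof then applies with deterministic $\mu$, if the $L^1$ and $L^2$ norms include integration over $\Omega$. The bound in $\cB^r$ remains uniform on $\Omega$.

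For $\mathcal F_t=\mathcal F$ the moment condition is removed by splitting $\Omega$ into countably many sets. In the same way, omitting $g$, we obtain measurable steady states.
\end{remark}

\section{Sharp thresholds and stationary solutions}

\subsection{Proof of Theorem~\ref{t:det}}\label{s:det}
If $\theta$ is a weak solution on $[0,T]$, then
$$
T\zeta=\theta(T)-\theta(0)+\nu\Lambda^\gamma\int_0^T\theta\dif t+\cD\int_0^T\cT(\theta,\theta)\dif t .
$$
Since $\cD^{-1}$ maps $\cB^{-1}$ to $L^\infty$, \eqref{T1} yields \eqref{adm}. This implication holds for every $\gamma\ge0$. If moreover $\theta\in L^2(0,T;C^s)$ with $s$ as in part (2), then every term on the right lies in $C^{2s-1}$, by \eqref{T3} and $s-\gamma\ge2s-1$. So both conditions are necessary.

For the converse, let $\varphi$ be a smooth function on $[0,\infty)$ with values in $[0,1]$, such that $\varphi(0)=1$ and $\varphi=0$ on $[T/2,\infty)$. In case (1) put
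\begin{equation}\label{path}
v(t)=Z+\varphi(t)e^{t\Delta}(\theta_0-Z)+\varphi(T-t)e^{(T-t)\Delta}(\theta_T-Z).
\end{equation}
For $g\in\cB^{-1}$, \eqref{mult} gives $e^{t\Delta}g\in C_t\cB^{-1}\cap L^1_t\cB^1\subset L^2_t\cB^0$. As $\gamma<2$, we get $\cL(v-Z)\in L^1_t\cB^{-1}$. Thus $\cL v-\zeta=\cD(\cD^{-1}\cL(v-Z)-S)$, and Theorem~\ref{t:h2} gives a solution joining $\theta_0$ to $\theta_T$. In case (2) use \eqref{path} with $Z=0$ and with $-\Lambda^{1-s}$ in place of $\Delta$. Then $v\in L^\infty_tC^s\cap C_t\cB^{-1}$ and $\cL v-\zeta\in L^\infty_tC^{2s-1}$, so Theorem~\ref{t:h1} applies.

Weak solutions can be concatenated. Joining $\theta_0$ to $c\cos x_1$ on $[0,T/2]$, and $c\cos x_1$ to $\theta_T$ on $[T/2,T]$, gives a different solution for each $c\in\R$. The time independent part of Theorem~\ref{t:h2} with $v=Z+n\cos x_1$, $n\in\N$, and $\eps=1$ gives a sequence of steady states which is unbounded in $\cB^{-1}$.\qed

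\subsection{Uniqueness}

\begin{proposition}\label{p:uni}
Let $\nu>0$. Two weak solutions on $[0,T]$ with the same initial value coincide in each of the following cases.
\begin{enumerate}
\item Both lie in $L^\infty(0,T;\cB^r)$ for some $r\in[-1,0]$ with $r>1-\gamma$. Here $\zeta$ is arbitrary and may depend on time.
\item $\gamma=2$, and $\zeta\in\cB^{-5/2}$ is time independent.
\end{enumerate}
\end{proposition}

\begin{proof}
Weak solutions are continuous in $\cB^{-1}$ and can be restarted at any time. So it suffices to prove equality on a short initial interval.

(1) Let $w=\theta-\theta'$ be the difference and $G=\cT(\theta+\theta',w)\in L^1_{t,x}$. Solving $\cL w=-\cD G$ mode by mode and using \eqref{T2} and \eqref{mult}, we get
$$
\|G(t)\|_{L^1}\lesssim\|w(t)\|_{B^{-1-r}_{1,1}}\lesssim\int_0^t(t-t')^{-(1-r)/\gamma}\|G(t')\|_{L^1}\dif t'.
$$
Since $(1-r)/\gamma<1$, integration over a short interval shows that $G$ vanishes there. Hence so does $w$.

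(2) We first construct a more regular solution $\bar\theta$ with the given initial value $\theta_0$. Let $Z=(-\nu\Delta)^{-1}\zeta\in\cB^{-1/2}$ and consider
\begin{equation}\label{mild}
\bar\theta(t)=Z+e^{\nu t\Delta}(\theta_0-Z)-\int_0^te^{\nu(t-t')\Delta}\cD\cT(\bar\theta,\bar\theta)\dif t'
\end{equation}
in the Lorentz space $X=L^{4,2}(0,t_1;\cB^{-1/2})$. As $\|e^{-c4^jt}\|_{L^{4,2}(0,\infty)}\lesssim2^{-j/2}$, the first two terms lie in $X$, and their norm tends to zero with $t_1$. By \eqref{mult} and \eqref{T2},
$$
\|e^{\nu t\Delta}\cD\cT(f,g)\|_{\cB^q}\lesssim t^{-1-q/2}\|f\|_{\cB^{-1/2}}\|g\|_{\cB^{-1/2}},\qquad q\in\{-1/2,-1\}.
$$
We use the product and convolution inequalities of \cite{ON63} on the real line:
$$
L^{4,2}\cdot L^{4,2}\subset L^{2,1},\qquad L^{4/3,\infty}*L^{2,1}\subset L^{4,2},\qquad L^{2,\infty}*L^{2,1}\subset L^\infty .
$$
They show that the bilinear term in \eqref{mild} is bounded from $X\times X$ to $X\cap L^\infty(0,t_1;\cB^{-1})$, uniformly in $t_1$. For small $t_1$ the contraction principle gives a solution $\bar\theta\in X$. The same bound on shrinking intervals shows that $\bar\theta(t)\to\theta_0$ in $\cB^{-1}$ as $t\to0$.

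Now let $\theta$ be any weak solution starting from $\theta_0$, and let $w=\theta-\bar\theta$. Then $\cL w=-\cD(\cT(w,w)+2\cT(\bar\theta,w))$. Test this equation with $\Lambda^{-3}P_{\le\lambda}^2w$, use \eqref{T1}, and let $\lambda\to\infty$. We obtain
$$
\frac12\|w(t)\|_{\dot H^{-3/2}}^2+\nu\int_0^t\|w\|_{\dot H^{-1/2}}^2\le C\int_0^t\Big(\|w\|_{\cB^{-1}}\|w\|_{\dot H^{-1/2}}^2+\|\bar\theta\|_{\cB^{-1/2}}\|w\|_{\dot H^{-1/2}}\|w\|_{\dot H^{-1}}\Big).
$$
For small times $C\|w\|_{\cB^{-1}}\le\nu/2$. By $\|w\|_{\dot H^{-1}}^2\le\|w\|_{\dot H^{-1/2}}\|w\|_{\dot H^{-3/2}}$ and Young's inequality,
$$
\|w(t)\|_{\dot H^{-3/2}}^2\lesssim\int_0^t\|\bar\theta\|_{\cB^{-1/2}}^4\|w\|_{\dot H^{-3/2}}^2\dif t'.
$$
Since $L^{4,2}\subset L^4$, Gronwall's lemma gives $w=0$ near $t=0$.
\end{proof}

\subsection{Proof of Theorems~\ref{t:range} and~\ref{t:reg}}\label{s:wn}

\subsubsection{Existence and coming down from infinity}
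Let $\gamma<2$ and $\alpha<\alpha_*$. If $\alpha<1$, then \eqref{adm} holds with $Z=0$ and $S=\cD^{-1}\zeta\in L^\infty$. Otherwise $\nu>0$ and $\alpha<\gamma-1/2$, so that $Z'=\nu^{-1}\Lambda^{-\gamma}\zeta\in\cB^{-1/2}$. We then take $Z=Z'-P_{\le n}Z'$ and $S=\cD^{-1}P_{\le n}\zeta$, where $n$ is the first integer for which $\|Z\|_{\cB^{-1/2}}\le\eps/4$.

As in Section~\ref{s:det}, we join the values $\theta_0$, $c\cos x_1$, $\theta_T$, $0$ at the times $0$, $T/2$, $T$, $T+\eps$. After that we repeat periodically one solution which joins $0$ to $0$ in unit time and is constructed from $\xi$ alone. The path \eqref{path} for this last piece satisfies $\|v\|_{\cB^r}\le\eps/2$, so we can arrange $\|\theta(t)\|_{\cB^r}\le\eps$ for $t\ge T+\eps$. Under \eqref{cond} we have $\zeta\in C^{2s-1}$, and we use Theorem~\ref{t:h1} for each of the four pieces. The solution is then bounded in $C^s$. Measurability follows from Remarks~\ref{r:meas1} and~\ref{r:meas2}.

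\subsubsection{Non-Gaussianity}
For $t\ge T+\eps$ every Fourier coefficient of $\theta(t)$ is a bounded random variable. If $\theta$ were a Gaussian process, it would be deterministic for these times. By \eqref{sqg} the noise would be deterministic too, which is false.

\subsubsection{Optimality of the ranges}
If a weak solution exists, then \eqref{adm} holds, and so
$$
2^{-j}\|\Delta_j\xi\|_{L^1}\lesssim2^{j(1-\alpha)}\|\Delta_jS\|_{L^1}+2^{j(\gamma-1/2-\alpha)}\,2^{-j/2}\|\Delta_jZ\|_{L^2}.
$$
Both $\|\Delta_jS\|_{L^1}$ and $2^{-j/2}\|\Delta_jZ\|_{L^2}$ tend to zero. For $\alpha\ge\alpha_*$ this contradicts \eqref{lower}, which proves Theorem~\ref{t:range}(2). Part (3) follows for $\gamma>2$ from Proposition~\ref{p:uni}(1) with $r=-1$. For $\gamma=2$ it follows from Proposition~\ref{p:uni}(2) if $\alpha<3/2$, and from part (2) otherwise.

\subsubsection{Optimality of the regularity}
Suppose that \eqref{cond} fails. If $\gamma\le1+\alpha/2$, then $-\alpha/2\le1-\gamma$ and hence $s\ge-\alpha/2$. A solution in $L^\infty_tC^s$ would give $\Lambda^\alpha\xi\in C^{-1-\alpha}$, by Theorem~\ref{t:det}(2) with the exponent $-\alpha/2$. This contradicts \eqref{lower}. If $\gamma>1+\alpha/2$, then $s>1-\gamma$, and Proposition~\ref{p:uni}(1) applies with any $r\in(1-\gamma,\min\{s,0\})$.\qed

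\subsection{Stationary solutions}
A solution on $\R$ is called stationary if the joint law of $(\theta(\cdot+t),\xi)$ does not depend on $t$.

\begin{corollary}\label{c:stat}
Let $\zeta=\Lambda^\alpha\xi$, $\gamma<2$ and $\alpha<\alpha_*$. There are infinitely many non-Gaussian steady states. On an extension of the probability space there are also infinitely many non-Gaussian, time dependent stationary solutions which are ergodic conditionally on $\xi$. Under the assumptions of Theorem~\ref{t:reg} and \eqref{cond}, the latter can be taken in $L^\infty(\R;C^s)$.
\end{corollary}

\begin{proof}
Take $Z$ as in Section~\ref{s:wn}, and for $n\in\N$ a steady state near $Z+n\cos x_1$. For the second claim, construct from $\xi$ a solution of period $2$ which passes through $0$ and $n\cos x_1$. Shift it by an independent time, uniformly distributed on $[0,2]$. Given $\xi$, its law is the invariant measure on one periodic orbit of the shift, and this measure is ergodic. In both cases $\sup_t\|\theta(t)\|_{\cB^{-1}}$ lies between $cn-C$ and $Cn$, with deterministic constants. So there are infinitely many different laws, and none of them is Gaussian, by the argument above.
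\end{proof}

\section{Extension to space-time white noise}

Let $W$ be a mean-free cylindrical Wiener process on $L^2(\T^2)$ with respect to a normal filtration $(\mathcal F_t)$, and let $\zeta=\Lambda^\alpha\partial_tW$. The next theorem shows in particular that the condition $\alpha<1/4$ of \cite{HLZZ23} is optimal for $\gamma\le3/2$.

\begin{theorem}\label{t:st}
Put $\alpha_{**}=\max\{1/4,(\gamma-1)/2\}$ and $s_0=-(1+2\alpha)/3$.
\begin{enumerate}
\item If $\gamma<2$ and $\alpha<\alpha_{**}$, then every deterministic $\theta_0\in\cB^{-1}$ has infinitely many adapted weak solutions on $[0,\infty)$. If $\alpha\ge\alpha_{**}$, then almost surely there is no weak solution on any interval $[0,T]$.
\item Let $\gamma<3/2$, $-1/2<\alpha<1/4$ and $s>-1/2$. If $s<s_0$ and $s\le1-\gamma$, then every deterministic $\theta_0\in C^s$ has infinitely many adapted weak solutions in $L^\infty_{\rm loc}([0,\infty);C^s)$. Otherwise there is almost surely at most one solution in this class, and none if $s_0\le1-\gamma$.
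\end{enumerate}
\end{theorem}

\begin{proof}
As in \cite{HLZZ23}, we use an Ornstein--Uhlenbeck process with an auxiliary dissipation,
$$
\mathrm dZ=-c\Lambda^\beta Z\dif t+\Lambda^\alpha\mathrm dW,\qquad Z(0)=0,\qquad c,\beta>0.
$$
It is standard that $Z\in C([0,T];\cB^q)$, with finite moments of all orders, whenever $q<\beta/2-1-\alpha$; see the proof of \cite[Proposition 4.1]{HLZZ23}. We also note that Lemma~\ref{l:gauss} applies to the fields
$$
G_j(t,x)=2^{-j(1+\alpha-\beta/2)}\Delta_j\Lambda^\alpha\big(W(t+2^{-j\beta})-W(t)\big)(x).
$$

(1) Let $\beta=\max\{\gamma,3/2\}$, so that $\alpha_{**}=(\beta-1)/2$. Let $c=\nu$ if $\gamma>3/2$, and $c=1$ otherwise. If $\alpha<\alpha_{**}$, then $Z\in C_t\cB^{-1/2}$, and $\cL Z-\zeta=(\nu\Lambda^\gamma-c\Lambda^\beta)Z$ lies in $C_t\cB^{-2}$. Apply Theorem~\ref{t:h2} and Remark~\ref{r:meas2} on each interval $[k,k+1]$ to $v=Z+e^{t\Delta}\theta_0+nt\cos x_1$, $n\in\N$. The resulting solutions are distinguished by $\theta(1)=v(1)$.

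Conversely, let $\theta$ be a weak solution on $[0,2T]$ with $T$ rational. Integrate the equation over $[t,t+2^{-j\beta}]$ and apply $\Delta_j$. Since $\theta\in L^2_t\dot H^{-1/2}$ and $\cT(\theta,\theta)\in L^1_{t,x}$,
$$
2^{j(1+\alpha-\beta/2)}\|G_j\|_{L^1((0,T)\times\T^2)}=o(2^{j/2})+2^{-j\beta}o\big(2^{2j}+2^{j(\gamma+1/2)}\big)=o(2^{j/2}).
$$
For $\alpha\ge\alpha_{**}$ this forces $\|G_j\|_{L^1}\to0$, which has probability zero.

(2) Assume $s<s_0$ and $s\le1-\gamma$. Take $\beta=1-s$ and $c=1$; then $Z\in C_tC^s$. Let $\tau_1=1\wedge\inf\{t:\|Z(t)\|_{C^s}\ge1\}>0$, and on $[0,1]$ put
$$
v_0=e^{-t\Lambda^\beta}\theta_0+Z(t\wedge\tau_1),\qquad v=v_0+nt\cos x_1,\qquad Y=(\nu\Lambda^\gamma-\Lambda^\beta)v_0+\cL(nt\cos x_1).
$$
The force $\cL v-Y$ equals $\zeta$ on $(0,\tau_1)$, and the bound $K$ can be chosen to depend only on $n$ and $\|\theta_0\|_{C^s}$. Remark~\ref{r:meas1}(b) with $\eps=1$ gives an adapted solution on $[0,\tau_1]$ which is bounded in $C^s$. In particular $\theta(\tau_1)\in C^s$. We restart from this value with $n=0$, the Wiener process $W(\tau_1+\cdot)-W(\tau_1)$ and an $\mathcal F_{\tau_1}$-measurable $K$, and so on. The lengths of the successive intervals are positive, independent and identically distributed, so we obtain a global adapted solution. Since $\|\theta(\tau_1)\|_{\cB^{-1}}\to\infty$ as $n\to\infty$, there are infinitely many.

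Now suppose that the conditions on $s$ fail. If $s_0>1-\gamma$, then $s>1-\gamma$ and $\gamma>1$, and Proposition~\ref{p:uni}(1) applies. If $s_0\le1-\gamma$, then $s\ge s_0$. In this case take $\beta=1-s_0$, so that $1+\alpha-\beta/2=-s_0$. For a solution bounded in $C^{s_0}$ near $t=0$, integration over $[0,2^{-j\beta}]$ and \eqref{T3} give
$$
2^{-js_0}|G_j(0,0)|\lesssim2^{-js_0}+2^{-j\beta}2^{j(1-2s_0)}=2\cdot2^{-js_0}
$$
for large $j$. By Lemma~\ref{l:gauss} this has probability zero.
\end{proof}

\begin{thebibliography}{HLZZ23}

\bibitem[BLW23]{BLW23} F.~Bechtold, T.~Lange, J.~Wichmann, On convex integration solutions to the surface quasi-geostrophic equation driven by generic additive noise, arXiv:2311.00670.

\bibitem[BCK24]{BCK24} E.~Bru\`e, M.~Colombo, A.~Kumar, Flexibility of two-dimensional Euler flows with integrable vorticity, preprint, 2024.

\bibitem[BJN26]{BJN26} E.~Bru\`e, R.~Jin, Q.-H.~Nguyen, Flexibility for the SQG equation with an $L^{4/3+}$ active scalar, arXiv:2608.16641.

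\bibitem[BSV19]{BSV19} T.~Buckmaster, S.~Shkoller, V.~Vicol, Nonuniqueness of weak solutions to the SQG equation, Comm. Pure Appl. Math. 72 (2019), 1809--1874.

\bibitem[BV19]{BV19} T.~Buckmaster, V.~Vicol, Nonuniqueness of weak solutions to the Navier--Stokes equation, Ann. of Math. 189 (2019), 101--144.

\bibitem[BHP23]{BHP23} A.~Bulut, M.~K.~Huynh, S.~Palasek, Non-uniqueness up to the Onsager threshold for the forced SQG equation, arXiv:2310.12947.

\bibitem[CKL21]{CKL21} X.~Cheng, H.~Kwon, D.~Li, Non-uniqueness of steady-state weak solutions to the surface quasi-geostrophic equations, Comm. Math. Phys. 388 (2021), 1281--1295.

\bibitem[CL22]{CL22} A.~Cheskidov, X.~Luo, Sharp nonuniqueness for the Navier--Stokes equations, Invent. Math. 229 (2022), 987--1054.

\bibitem[DGR24]{DGR24} M.~Dai, V.~Giri, R.-O.~Radu, An Onsager-type theorem for SQG, arXiv:2407.02582.

\bibitem[FS21]{FS21} P.~Forstner, M.~Saal, Surface quasi-geostrophic equation driven by space-time white noise, arXiv:2111.04644.

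\bibitem[GR23]{GR23} V.~Giri, R.-O.~Radu, The Onsager conjecture in 2D: a Newton--Nash iteration, arXiv:2305.18105.

\bibitem[GiR25]{GiR25} N.~Gismondi, A.~F.~Radu, Intermittent solutions of the stationary 2D surface quasi-geostrophic equation, arXiv:2510.16583.

\bibitem[Hai14]{Hai14} M.~Hairer, A theory of regularity structures, Invent. Math. 198 (2014), 269--504.

\bibitem[HLZZ23]{HLZZ23} M.~Hofmanov\'a, X.~Luo, R.~Zhu, X.~Zhu, Surface quasi-geostrophic equation perturbed by derivatives of space-time white noise, arXiv:2308.14358.

\bibitem[HZZ22]{HZZ22} M.~Hofmanov\'a, R.~Zhu, X.~Zhu, A class of supercritical/critical singular stochastic PDEs: existence, non-uniqueness, non-Gaussianity, non-unique ergodicity, arXiv:2205.13378.

\bibitem[IL24]{IL24} P.~Isett, S.~Looi, A proof of Onsager's conjecture for the SQG equation, arXiv:2407.02578.

\bibitem[IM24]{IM24} P.~Isett, A.~Ma, On the conservation laws and the structure of the nonlinearity for SQG and its generalizations, arXiv:2403.08279.

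\bibitem[IV15]{IV15} P.~Isett, V.~Vicol, H\"older continuous solutions of active scalar equations, Ann. PDE 1 (2015).

\bibitem[MS26]{MS26} F.~Mengual, M.~Solera, Sharp nonuniqueness for the forced 2D Navier--Stokes and dissipative SQG equations, arXiv:2601.00331.

\bibitem[MS18]{MS18} S.~Modena, L.~Sz\'ekelyhidi, Jr., Non-uniqueness for the transport equation with Sobolev vector fields, Ann. PDE 4 (2018).

\bibitem[Nov20]{Nov20} M.~Novack, Nonuniqueness of weak solutions to the 3 dimensional quasi-geostrophic equations, SIAM J. Math. Anal. 52 (2020).

\bibitem[ON63]{ON63} R.~O'Neil, Convolution operators and $L(p,q)$ spaces, Duke Math. J. 30 (1963), 129--142.

\end{thebibliography}
\end{document}
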